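\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\co}{\colon}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\Psh}{\mathcal{P}}
\newcommand{\An}{\mathrm{An}}
\newcommand{\real}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
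\newcommand{\U}{\mathsf{U}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\hProp}{\mathsf{hProp}}
\DeclareMathOperator{\El}{\mathsf{El}}
\DeclareMathOperator{\isEquiv}{\mathsf{isEquiv}}
\DeclareMathOperator{\isSheaf}{\mathsf{isSheaf}}

\title[The double negation of the cubical set model]{The simplicial model as the double negation of the cubical set model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We determine the homotopy theory of the cubical set model of Bezem,
  Coquand, and Huber.  It is the $\infty$-topos of presheaves on the
  quotients of cubes by permutation groups, and its universes are the
  object classifiers.  We then show that its double negation sheaves
  are exactly the spaces, and that the sheaves in a cubical universe
  form Voevodsky's simplicial universe.  So, up to homotopy, the
  simplicial model is defined inside the cubical one by a single
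  formula of type theory, and it is the only nondegenerate subtopos
  satisfying excluded middle.  The cubical model itself validates
  propositional resizing, countable choice, and Whitehead's principle,
  and its propositional logic is exactly that of weak excluded middle.
  The metatheory is classical.
\end{abstract}

\maketitle

\section{Review of cubical sets}
\label{sec:review}

This section fixes notation and recalls what is known about the
homotopy theory of the model of~\cite{BCH14,Huber15,BCH19}.  For the
construction of the type formers we refer to those papers.  We work in
ZFC and assume that every set lies in a Grothendieck universe.

The objects of the category $\CC$ are the finite subsets of a
countable set of names.  A morphism $f \co J \to I$ is a function $I
\to J \cup \set{0,1}$ taking each value in $J$ at most once, and it is
\emph{defined on} $i$ if $f(i) \in J$.  Cubical sets are presheaves on
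$\CC$, and $\square^I$ is the one represented by $I$.  We write $xf$
for the restriction of $x$ along $f$, $(i/a)$ for the faces, and $s_i$
for the degeneracies.  Disjoint unions $I \sqcup S$ are formed after
renaming.

Each $x \in X(I)$ is a degeneracy of a unique element over a least
subset $\supp x \subseteq I$ (see~\cite{Pitts14}), and $x$ is
\emph{nondegenerate} if $\supp x = I$.  If $f$ is defined on $\supp
x$, then $\supp(xf) = f(\supp x)$.  Otherwise $\supp(xf)$ has fewer
elements than $\supp x$.

The \emph{cylinder} on $X$ is its separated product with the interval,
\begin{equation}
  \label{eq:cyl}
  (X * \II)(I) = \bigl(X(I) \times \set{0,1}\bigr) \cup
  \set{(x s_i, i) \mid i \in I,\ x \in X(I-i)},
\end{equation}
with restrictions taken in each component.  As a functor of $X$ this
is a sum of evaluations, so it preserves colimits and monomorphisms.
We have $\square^I * \II \cong \square^{I \sqcup \set i}$, and so the
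right adjoint sends $X$ to $X(- \sqcup \set i)$.

Let $A$ be a type over $\Gamma$, with projection $\Gamma.A \to
\Gamma$, and let $\rho \in \Gamma(I)$ and $J \subseteq I$.  The
morphisms not defined on all of $J$ form a subobject $\partial_J
\square^I$ of $\square^I$, and a \emph{$J$-tube} over $\rho$ is a
section of $A$ over this subobject.  An \emph{acyclic-fibration
structure} extends every $J$-tube to an element of $A\rho$, commuting
with restriction along all morphisms defined on $J$.  An \emph{open
box} is a $J$-tube together with a compatible element of $A\rho(i/a)$
for some $i \in I - J$ and $a \in \set{0,1}$.  A \emph{Kan structure}
extends every open box, commuting with all morphisms defined on $J$
and on $i$.  We use three facts about the model.
\begin{enumerate}[(M1)]
\item Kan types are closed under $\Sigma$, $\Pi$, and path types, and
  the type of paths with a given source is contractible~\cite{BCH14}.
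  Identity types are equivalent to path types~\cite[Section~4]{BCH19}.
\item A Kan type is contractible if and only if it has an
  acyclic-fibration structure~\cite[Lemma~3]{BCH19}.
\item For each Grothendieck universe, the small Kan types are the
  pullbacks of a Kan type $\El$ over a cubical set $\U$.  This $\U$
  has a Kan structure~\cite[Theorem~4.2]{Huber15} and is
  univalent~\cite[Theorem~9]{BCH19}.
\end{enumerate}

The model was meant as a constructive counterpart of Voevodsky's
simplicial model~\cite{KL21}, which presents the $\infty$-category
$\Spc$ of spaces.  In 2018 it was found not to present $\Spc$.  The
obstruction, due to Coquand and Sattler~\cite{Coquand18,Sattler18},
comes from quotients of cubes by symmetries; see~\cite{CS24} and the
account in~\cite[Section~1.4]{ACCRS}.  Constructive models which do
present $\Spc$ were later obtained by changing the cube category or
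the filling condition~\cite{ACCRS,CS25}.  These results do not say
what the original model presents, or how it is related to Voevodsky's.
We answer the first question in Theorem~\ref{thm:presheaf} and the
second in Theorem~\ref{thm:negneg}.

\section{The model structure}
\label{sec:model}

Classically, having a Kan structure is an ordinary lifting property.
The model structure which results was announced by Swan~\cite{Swan18},
and~\cite[Section~1.3]{ACCRS} indicates how to obtain it.  We include
a proof because we need explicit generators.

\begin{definition}
  For a finite set $S$ of names and a group $H$ of permutations of $S$
  put
  \[
    Q(S,H) = \square^S / H, \qquad
    \partial Q(S,H) = \partial_S \square^S / H.
  \]
  The inclusion $\partial Q(S,H) \to Q(S,H)$ is a \emph{cell}, and its
  \emph{dimension} is the number of elements of $S$.  The pair $(S,H)$
  is \emph{reduced} if no element of $S$ is fixed by all of $H$.
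\end{definition}

Maps $Q(S,H) \to X$ correspond to $H$-invariant elements of $X(S)$.
The pair with $S = \emptyset$ is reduced and gives the terminal
object~$1$.  If $H$ acts trivially on $I$, then $Q(I \sqcup S,H)$ is
an iterated cylinder on $Q(S,H)$.

\begin{lemma}
  \label{lem:cells}
  Every monomorphism $A \to X$ is the composite of a sequence $A =
  X_{-1} \to X_0 \to X_1 \to \cdots$ in which $X_{n-1} \to X_n$ is a
  pushout of a coproduct of cells of dimension $n$.
\end{lemma}
\begin{proof}
  Let $X_n$ consist of $A$ and of the elements whose support has at
  most $n$ elements.  Fix a set $S$ of $n$ names.  Its permutations
  act on the nondegenerate elements of $X(S) - A(S)$.  Choose a
  representative $x$ of each orbit, and let $H_x$ be its stabilizer.
  The map $x \co Q(S,H_x) \to X_n$ sends the boundary into $X_{n-1}$.

  The elements of $X_n - X_{n-1}$ are exactly the $xf$ with $x$ a
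  representative and $f$ defined on all of $S$.  If $xf = x'f'$, then
  comparing supports gives $f' = hf$ for a permutation $h$ of $S$.
  Since $f$ is a split epimorphism, $x'h = x$.  Thus $x = x'$ and $h
  \in H_x$.  So the complements of the boundaries in the $Q(S,H_x)$
  map bijectively onto $X_n - X_{n-1}$, as required.
\end{proof}

For a monomorphism $m \co A \to B$ and $a \in \set{0,1}$ let
\[
  m^a \co (A * \II) \cup (B \times \set a) \to B * \II, \qquad
  m^\partial \co (A * \II) \cup (B \times \set{0,1}) \to B * \II
\]
be the inclusions.

\begin{lemma}
  \label{lem:lifting}
  Let $A$ be a type over $\Gamma$ with projection $p$.
  \begin{enumerate}[\upshape(a)]
  \item $A$ has an acyclic-fibration structure if and only if $p$ has
    the right lifting property against all monomorphisms.
  \item $A$ has a Kan structure if and only if $p$ has the right
    lifting property against all maps $m^a$.
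  \end{enumerate}
\end{lemma}
\begin{proof}
  (a) A lifting problem against a cell is an $H$-invariant $S$-tube
  over an $H$-invariant $\rho \in \Gamma(S)$.  Permutations are
  defined on $S$, so an acyclic-fibration structure extends the tube
  to an $H$-invariant element.  By Lemma~\ref{lem:cells} we get lifts
  against all monomorphisms.

  For the converse, let $P(I)$ be the set of triples $(\rho,D,u)$
  where $\rho \in \Gamma(I)$, $D$ is a subobject of $\square^I$, and
  $u$ is a section of $A$ over $D$.  This is a cubical set over
  $\Gamma$, and the triples with $D = \square^I$ form a copy of
  $\Gamma.A$.  The lifting property gives a retraction $r \co P \to
  \Gamma.A$ over $\Gamma$.  Extend a $J$-tube $u$ by $r(\rho,
  \partial_J \square^I, u)$.  This is uniform, because $\partial_J
  \square^I$ pulls back to $\partial_{f(J)} \square^K$ along any $f
  \co K \to I$ defined on $J$.

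  (b) Put $E = \Gamma.A$ and consider the map
  \[
    p_a \co E(- \sqcup \set i) \to
    E \times_\Gamma \Gamma(- \sqcup \set i)
  \]
  given by the face $(i/a)$ and by $p$.  Its tubes are the open boxes
  of $A$ with given face $(i/a)$.  Uniformity includes renamings, so
  the choice of $i$ does not matter.  A Kan structure is therefore the
  same as acyclic-fibration structures on $p_0$ and $p_1$.  By
  adjunction, $p_a$ lifts against $m$ if and only if $p$ lifts against
  $m^a$.  Now apply~(a).
\end{proof}

Let $\An$ be the closure of the maps $m^a$, with $m$ a cell, under
pushouts, transfinite composites, and retracts.  By
Lemma~\ref{lem:cells} and adjunction it contains $m^a$ for every
monomorphism $m$.

\begin{theorem}
  \label{thm:model}
  Cubical sets have a right proper combinatorial model structure whose
  cofibrations are the monomorphisms and whose fibrations are, up to
  isomorphism, the projections of types with a Kan structure.
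\end{theorem}
\begin{proof}
  We use Cisinski's theorem~\cite[Theorem~2.4.19]{Cisinski19}.  It
  concerns a functorial cylinder on a presheaf category which
  preserves colimits and monomorphisms, and whose end inclusions form
  pullback squares along monomorphisms.  It also takes a class of
  monomorphisms generated by a set, containing all $m^a$, and closed
  under $m \mapsto m^\partial$.  It gives a cofibrantly generated
  model structure with the monomorphisms as cofibrations.  The maps of
  the given class are weak equivalences, and a map with fibrant
  codomain is a fibration if and only if it lifts against them.

  The conditions on the cylinder follow from~\eqref{eq:cyl}.
  Exchanging the two interval coordinates gives $(m^a)^\partial \cong
  (m^\partial)^a$, so $\An$ is a class of the required kind.  By
  Lemma~\ref{lem:lifting}, every fibration has a Kan structure.
  Conversely, by (M3) each $\U$ is fibrant, so the projection of $\El$
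  is a fibration.  Every Kan type is a pullback of this for some $\U$.

  By (M1), dependent product along a fibration preserves fibrations.
  So pullback along a fibration preserves trivial cofibrations.  It
  also preserves trivial fibrations, and right properness follows.
\end{proof}

We write $\BB$ for the $\infty$-category presented by this model
structure.  It is presentable, and its colimits are computed by
homotopy colimits.  By the last paragraph of the proof, $\Pi$-types
compute dependent products in $\BB$.  By (M1), (M2), and
Lemma~\ref{lem:lifting}, contractible types correspond to trivial
fibrations and path types compute diagonals.  In particular, the
propositions over $\Gamma$ present the subobjects of $\Gamma$ in
$\BB$.  Note also that $X * \II \to X$ is a weak equivalence, since it
has a section in $\An$.

\section{Fixed points and presheaves}
\label{sec:fixed}

Coquand observed for cartesian cubes that a trivial cofibration cannot
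collapse a symmetric square~\cite{Coquand18}.  We shall collect all
cubes with a given symmetry into a space, and show that these spaces
control the homotopy theory.  The method is that of Elmendorf's
theorem on $G$-spaces~\cite{Elmendorf83}, and the outcome resembles
the global equivariant homotopy theory of~\cite{Rezk14}.

Let $\real X$ be the nerve of the category $\int X$ of elements of
$X$.  Its set of $n$-simplices is $\coprod_{I_0 \to \dots \to I_n}
X(I_n)$, so $\real{-}$ preserves colimits and monomorphisms.

\begin{lemma}
  \label{lem:cyl}
  The projection $\real{X * \II} \to \real X$ is a weak equivalence.
\end{lemma}
\begin{proof}
  Define $e \co \int X \to \int(X * \II)$ by $e(I,x) = (I \sqcup \set
  i, (x s_i, i))$.  For $a \in \set{0,1}$, a morphism $(K,(y,a)) \to
  e(I,x)$ is the same as a morphism $(K,y) \to (I,x)$.  For $k \in K$,
  a morphism $(K,(y s_k,k)) \to e(I,x)$ sends $i$, and no other name,
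  to $k$.  It is therefore the same as a morphism $(K-k,y) \to (I,x)$.
  So $e$ has a left adjoint, and its nerve is a weak equivalence.  The
  degeneracies $s_i$ form a natural transformation from the composite
  of $e$ with the projection to the identity of $\int X$.  The claim
  follows by two-out-of-three.
\end{proof}

\begin{definition}
  For a reduced pair $(S,H)$ and a cubical set $X$ put
  \[
    X^{S,H}(I) = X(I \sqcup S)^H, \qquad
    \Phi_{S,H}(X) = \real{X^{S,H}}.
  \]
\end{definition}

Thus $X^{S,H}(I) = \Hom(Q(I \sqcup S,H), X)$.  In particular each map
$Q(S,H) \to X$ is a vertex of $\Phi_{S,H}(X)$, with $I = \emptyset$.

\begin{lemma}
  \label{lem:phi}
  The functor $\Phi_{S,H}$ preserves weak equivalences, and the
  induced functor $\BB \to \Spc$ preserves colimits.
\end{lemma}
\begin{proof}
  Write $\Phi$ for $\Phi_{S,H}$.  On sets with an action of a finite
  group, taking fixed points preserves injections, coproducts,
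  filtered colimits, and pushouts along injections.  So $\Phi$
  preserves monomorphisms and the corresponding colimits.

  If $(x,r) \in (X * \II)(I \sqcup S)$ is $H$-invariant, then $r
  \notin S$ because the pair is reduced.  By~\eqref{eq:cyl} this gives
  \[
    (X * \II)^{S,H} \cong X^{S,H} * \II.
  \]
  By Lemma~\ref{lem:cyl}, $\Phi$ sends $X * \II \to X$ to a weak
  equivalence.  It therefore sends both end inclusions to trivial
  cofibrations, and homotopy equivalences to weak equivalences.

  Let $m \co A \to B$ be a monomorphism.  The inclusion of $B$ in the
  domain of $m^a$ is a pushout of an end inclusion of $A$, and its
  composite with $m^a$ is an end inclusion of $B$.  Hence $\Phi(m^a)$
  is a trivial cofibration, and so is the image of every map in $\An$.
  By the small object argument, each cubical set maps functorially to
  a fibrant one by a map in $\An$.  This turns a weak equivalence into
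  a homotopy equivalence.  So $\Phi$ preserves weak equivalences.

  Coproducts and pushouts in $\BB$ are represented by coproducts and
  by pushouts along monomorphisms.  The induced functor preserves
  both, and hence all colimits~\cite[Proposition~4.4.2.7]{HTT}.
\end{proof}

\begin{lemma}
  \label{lem:map}
  For $(S,H)$ reduced there is an equivalence
  \[
    \Phi_{S,H}(X) \simeq \Map_\BB(Q(S,H), X),
  \]
  natural in $X$.  It takes a map of cubical sets $Q(S,H) \to X$ to
  the morphism which this map represents.  It identifies the map
  $\real X \to \Phi_{S,H}(X)$ given by degeneracies with restriction
  along $Q(S,H) \to 1$.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:phi} we may assume that $X$ is fibrant.  Choose
  functorially a simplicial frame $X_\bullet$ on $X$.  Then $X_0 = X$,
  the maps $X \to X_n$ are weak equivalences, and $\Hom(Y,X_\bullet)$
  presents $\Map_\BB(Y,X)$ for every $Y$, since every $Y$ is cofibrant
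  (\cite{DK80}, \cite[Chapter~5]{Hovey99}).  Consider the bisimplicial
  set
  \[
    B_{k,n} = \coprod_{I_0 \to \dots \to I_k}
    \Hom(Q(I_k \sqcup S, H), X_n).
  \]
  For fixed $n$ it is $\Phi_{S,H}(X_n)$.  So $\Phi_{S,H}(X) \to \diag
  B$ is a weak equivalence by Lemma~\ref{lem:phi}.

  Now fix $k$ instead.  Each projection $Q(I \sqcup S,H) \to Q(S,H)$
  is a weak equivalence, being a composite of projections of
  cylinders.  Hence
  \[
    N\CC \times \Hom(Q(S,H),X_\bullet) \to \diag B
  \]
  is a weak equivalence.  The nerve $N\CC$ is contractible because
  $\emptyset$ is terminal in $\CC$.  Restricting to this vertex we
  obtain weak equivalences
  \[
    \Phi_{S,H}(X) \longrightarrow \diag B \longleftarrow
    \Hom(Q(S,H),X_\bullet).
  \]
  A map $Q(S,H) \to X$ is a vertex of both ends, with the same image
  in the middle.  The maps $Q(I \sqcup S,H) \to \square^I$ give a map
  to this zigzag from the one for $S = \emptyset$, which proves the
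  last claim.
\end{proof}

Every element of $X^{S,H}(I)$ restricts to one of
$X^{S,H}(\emptyset)$.  So every morphism $Q(S,H) \to X$ in $\BB$ is
represented by a map of cubical sets, even when $X$ is not fibrant.

Let $\OO$ be the full subcategory of $\BB$ on the objects $Q(S,H)$
with $(S,H)$ reduced.  It has countably many objects, and
Lemma~\ref{lem:map} presents its mapping spaces as nerves of explicit
countable categories.  The following is our first main result.

\begin{theorem}
  \label{thm:presheaf}
  The restricted Yoneda functor is an equivalence from $\BB$ to the
  $\infty$-category $\Psh(\OO)$ of presheaves of spaces on $\OO$.
\end{theorem}
\begin{proof}
  By~\cite[Corollary~5.1.6.11]{HTT} it suffices to show that
  $\Map_\BB(Q,-)$ preserves colimits for each $Q \in \OO$, and that
  $\OO$ generates $\BB$ under colimits.  The first holds by
  Lemmas~\ref{lem:phi} and~\ref{lem:map}.

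  Let $\BB'$ be the closure of $\OO$ under colimits.  It contains
  every $Q(S,H)$, as this is an iterated cylinder on a reduced one.
  By induction on $n$, it contains every cubical set all of whose
  supports have at most $n$ elements.  Indeed, by
  Lemma~\ref{lem:cells} such a cubical set is obtained from one with
  smaller supports by attaching cells of dimension $n$, and their
  boundaries also have smaller supports.  An arbitrary cubical set is
  the union of a sequence of such cubical sets.  All these colimits
  are homotopy colimits, so $\BB' = \BB$.
\end{proof}

From now on we identify $\BB$ with $\Psh(\OO)$.  By
Lemma~\ref{lem:map}, $\real{-}$ is evaluation at the terminal object
$1 \in \OO$.  It therefore has adjoints $\Delta \dashv \real{-} \dashv
\nabla$, given by
\[
  (\Delta Y)(Q) = Y, \qquad (\nabla Y)(Q) = \Map(\real Q, Y).
\]
Both are fully faithful, since $\real{\Delta Y} \simeq Y \simeq
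\real{\nabla Y}$.

\begin{theorem}
  \label{thm:universe}
  Let $\U$ be given by a Grothendieck universe of uncountable
  cardinality $\kappa$.  Call a morphism $E \to X$ of $\BB$
  \emph{small} if, for each $Q \in \OO$, the fibers of $E(Q) \to X(Q)$
  are essentially $\kappa$-small.  Then $\U$ classifies the small
  morphisms.
\end{theorem}
\begin{proof}
  Smallness is stable under pullback and can be tested over the
  objects of $\OO$.  So the small morphisms have a classifier
  $W$~\cite[Proposition~6.1.6.3]{HTT}.

  The pullback of $\El$ along a map $Q \to \U$ has a total space $E$
  of cardinality less than $\kappa$.  It is a homotopy pullback by
  right properness.  By Lemma~\ref{lem:map}, the values of $E$ and $Q$
  on $\OO$ are $\kappa$-small.  Hence $\El$ is small, and is
  classified by a morphism $\U \to W$.  Univalence says that this is a
  monomorphism~\cite{GK17}.  It remains to show that each small $E \to
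  Q$ with $Q \in \OO$ is presented by a small Kan type.

  The class $\An$ has countably many generators, all between finitely
  presented cubical sets.  So the small object argument factors a map
  between cubical sets of cardinality less than $\kappa$ through
  another such cubical set, as a map in $\An$ followed by a fibration.
  In particular these cubical sets have fibrant replacements of the
  same kind.  It follows that the objects of $\BB$ which they present
  are closed under pushouts and $\kappa$-small coproducts, and hence
  under all $\kappa$-small colimits.

  Now $E$ has $\kappa$-small values, so it is a $\kappa$-small colimit
  of objects of $\OO$.  Thus $E \to Q$ is presented by a map between
  fibrant cubical sets of cardinality less than $\kappa$.  Factoring
  this map gives the required small Kan type.
\end{proof}

\section{Double negation}
\label{sec:negneg}

The functor $\nabla$ exhibits $\Spc$ as a subtopos of $\BB$.  We now
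describe this subtopos in the language of type theory.  In ordinary
topos theory it is a familiar phenomenon that codiscrete objects are
the sheaves for double negation; see~\cite{LM15}.  A subtopos of an
$\infty$-topos, however, need not be determined by the monomorphisms
it inverts.  Part~(b) of the next lemma is what makes it so in our
case.  We call a morphism of $\BB$ \emph{constant} if it factors
through~$1$.

\begin{lemma}
  \label{lem:constant}
  Let $Z = Q(T,K)$ and $Q = Q(S,H)$ be in $\OO$.
  \begin{enumerate}[\upshape(a)]
  \item The space $\real Z$ is nonempty and connected.
  \item The counit $\Delta \real Z \to Z$ is a monomorphism in $\BB$.
  \item A map $Q \to Z$ represented by $f \co S \to T$ is constant in
    $\BB$ if and only if $f(T) \cap S = \emptyset$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Every element of $Z$ is a restriction of the class of the identity
  of $T$.  This proves~(a).

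  An element of $Z^{S,H}(I)$ is the class of a morphism $f \co I
  \sqcup S \to T$.  The set $f(T) \cap S$ depends only on this class,
  and restrictions in $I$ do not change it.  So the elements for which
  it is empty form a summand of the cubical set $Z^{S,H}$.  The
  degeneracies map $Z$ isomorphically onto this summand.  By
  Lemma~\ref{lem:map}, $\Map(1,Z) \to \Map(Q,Z)$ is therefore the
  inclusion of the corresponding union of components.  This map is the
  counit at $Q$, which proves (b) and~(c).
\end{proof}

\begin{remark}
  The space $\real Z$ need not be contractible.  Let $Z$ be the square
  modulo the exchange of its two names.  The group $C_2$ acts freely
  off the boundary, so $\real Z$ is the homotopy pushout of
  \[
    \real{\partial Z} \longleftarrow \real{\partial\square^2}_{hC_2}
    \longrightarrow \real{\square^2}_{hC_2}.
  \]
  Here $\partial Z$ is a path of two edges, and
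  $\real{\partial\square^2}$ is a circle with a reflection.  So $\real
  Z$ is the Thom space of the regular representation, which is
  $\Sigma\,\mathbb{RP}^\infty$.  As far as we know, this example is
  due to Buchholtz.  It shows that $\OO$ is not an ordinary category.
\end{remark}

A subobject $P$ of $X \in \BB$ is a family of subsets of the sets
$\pi_0 X(Q)$ which is closed under restriction.  It is \emph{dense} if
$\neg\neg P = X$.  By Lemma~\ref{lem:constant}(a), the restrictions of
an element $x \in X(Q)$ along the points $1 \to Q$ determine a single
component $x_0$ of $\real X$.  The next lemma says that negations only
depend on points; compare Swan's study of $\neg\neg$-stable
propositions in cubical sets~\cite{Swan22}.

\begin{lemma}
  \label{lem:neg}
  An element $x \in X(Q)$ lies in $\neg P$ if and only if $x_0 \notin
  P$, and in $\neg\neg P$ if and only if $x_0 \in P$.  In particular,
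  $P$ is dense if and only if $\real P \to \real X$ is an equivalence.
\end{lemma}
\begin{proof}
  We have $x \in \neg P$ if and only if no restriction of $x$ lies in
  $P$.  Now $x_0$ is a restriction of $x$, and it is also a
  restriction of every restriction of $x$.  This gives the first
  claim.  The second is the first applied to $\neg P$.
\end{proof}

\begin{definition}
  Let $\hProp$ be the type of propositions in the first universe.  Put
  \begin{align*}
    \isSheaf A &= \Pi(P : \hProp)\, \bigl(\neg\neg P \to
      \isEquiv(\lambda a.\lambda p.a : A \to (P \to A))\bigr),\\
    \U^{\neg\neg} &= \Sigma(a : \U)\, \isSheaf(\El a).
  \end{align*}
  A Kan type $A$ over $\Gamma$ is a \emph{sheaf} if $\isSheaf A$ has a
  section.
\end{definition}

These are the types which are null for the dense propositions, in the
sense of~\cite{RSS20}.  The definition uses no higher inductive types.

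\begin{lemma}
  \label{lem:sheaf}
  For a Kan type $A$ with projection $p \co E \to \Gamma$ the
  following are equivalent.
  \begin{enumerate}[\upshape(a)]
  \item $A$ is a sheaf.
  \item In $\BB$, $p$ is right orthogonal to all dense monomorphisms.
  \item The following square of units is a pullback in $\BB$:
    \[
      \begin{tikzcd}
        E \rar \dar[swap]{p} & \nabla\real E \dar \\
        \Gamma \rar & \nabla\real\Gamma
      \end{tikzcd}
    \]
  \end{enumerate}
\end{lemma}
\begin{proof}
  By Theorem~\ref{thm:universe}, $\hProp$ classifies all
  monomorphisms.  So (a) says that for every $X \to \Gamma$ and every
  dense $P \subseteq X$, the map $A \to (P \to A)$ is an equivalence
  over $X$.  On sections over $X' \to X$ this map is the restriction
  \[
    \Map_{/\Gamma}(X',E) \to \Map_{/\Gamma}(P \times_X X', E).
  \]
  Dense monomorphisms are stable under pullback, so (a) is equivalent
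  to~(b).

  Evaluated at $Q \in \OO$, the unit $E \to \nabla\real E$ is the
  restriction map
  \[
    \Map(Q,E) \to \Map(\Delta\real Q, E) \simeq \Map(\real Q, \real E),
  \]
  and likewise for $\Gamma$.  So (c) says that $p$ is right orthogonal
  to the counits $\Delta\real Q \to Q$.  These are monomorphisms by
  Lemma~\ref{lem:constant}, and they are dense by Lemma~\ref{lem:neg}.
  Hence (b) implies~(c).

  Finally, by adjunction $\nabla\real p$ is right orthogonal to every
  morphism inverted by $\real{-}$, and the same holds for its
  pullbacks.  By Lemma~\ref{lem:neg}, (c) implies~(b).
\end{proof}

Let $V$ be Voevodsky's universe for the same cardinal $\kappa$ as
$\U$.  This Kan complex carries a univalent fibration $\tilde V \to V$
of which every Kan fibration with $\kappa$-small fibers is a
pullback~\cite{KL21}.  So it classifies the morphisms of $\Spc$ with
essentially $\kappa$-small fibers.  Our second main result compares it
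with $\U$.

\begin{theorem}[Double negation]
  \label{thm:negneg}
  \leavevmode
  \begin{enumerate}[\upshape(a)]
  \item For each $\Gamma$, the functor $\real{-}$ is an equivalence
    from the sheaves over $\Gamma$ to $\Spc_{/\real\Gamma}$.  In
    particular, $\nabla$ is an equivalence from $\Spc$ to the sheaves
    in the empty context.
  \item The functor $\nabla$ preserves limits, dependent products, and
    coproducts.  It thus preserves $\Sigma$, $\Pi$, identity types,
    finite sums, and $\N$ up to equivalence.
  \item There is an equivalence $\U^{\neg\neg} \simeq \nabla V$ under
    which $\El$ corresponds to $\nabla\tilde V \to \nabla V$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  (a) Given $Y \to \real\Gamma$, let $E$ be the pullback of $\nabla Y
  \to \nabla\real\Gamma$ along the unit of $\Gamma$.  This defines a
  right adjoint of $\real{-} \co \BB_{/\Gamma} \to
  \Spc_{/\real\Gamma}$.  Since $\real{-}$ preserves pullbacks and
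  inverts the unit, $\real E \simeq Y$.  So the right adjoint is fully
  faithful.  By Lemma~\ref{lem:sheaf} its image consists of the
  sheaves.

  (b) As a right adjoint, $\nabla$ preserves limits.  It preserves
  coproducts because each $\real Q$ is nonempty and connected.  For
  maps of spaces $E \to Y$ and $f \co Y \to Z$, and for $X \to \nabla
  Z$, we have
  \begin{align*}
    \Map_{/\nabla Z}(X, \nabla\Pi_f E)
    &\simeq \Map_{/Y}(\real X \times_Z Y, E)\\
    &\simeq \Map_{/\nabla Y}(X \times_{\nabla Z} \nabla Y, \nabla E).
  \end{align*}
  Hence $\nabla \Pi_f E \simeq \Pi_{\nabla f} \nabla E$.

  (c) As $\isSheaf$ is a proposition, $\U^{\neg\neg}$ is a subobject
  of $\U$.  By Theorem~\ref{thm:universe},
  $\Map(\Gamma,\U^{\neg\neg})$ is the space of small sheaves over
  $\Gamma$.  Let $E$ correspond to $Y \to \real\Gamma$ as in~(a).  Its
  fiber over $\rho \in \Gamma(Q)$ is the space of lifts of $\real\rho
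  \co \real Q \to \real\Gamma$ to $Y$.  Each $\real Q$ is countable,
  and for $Q = 1$ we get the fibers of $Y \to \real\Gamma$.  So $E$ is
  small if and only if these fibers are essentially $\kappa$-small.
  Therefore
  \[
    \Map(\Gamma,\U^{\neg\neg}) \simeq \Map(\real\Gamma, V)
    \simeq \Map(\Gamma,\nabla V).
  \]
  From right to left this equivalence is given by pulling back
  $\nabla\tilde V$.  So the morphism $\nabla V \to \U^{\neg\neg}$
  which classifies $\nabla\tilde V$ is an equivalence.
\end{proof}

To pass from the cubical model to the simplicial one it is thus enough
to replace each universe $\U$ by $\U^{\neg\neg}$.  The type formers
listed in (b) stay as they are.

\begin{remark}
  The category $\CC$ is a test category~\cite{BM17}.  Its test model
  structure has the monomorphisms as cofibrations and the maps
  inverted by $\real{-}$ as weak equivalences.  By Lemma~\ref{lem:phi}
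  it is a left Bousfield localization of ours.  By
  Theorem~\ref{thm:negneg}, its fibrant objects are exactly the
  cubical sets which have a Kan structure and are sheaves.
\end{remark}

The simplicial model satisfies excluded middle~\cite{KL20}.  This
property singles it out among all subtoposes of $\BB$.

\begin{theorem}
  \label{thm:least}
  Let $L$ be a left exact localization of $\BB$ which does not send
  every object to $1$.  Then every sheaf in the empty context is
  $L$-local.  If every subobject in $L\BB$ has a complement, then the
  $L$-local objects are exactly these sheaves.
\end{theorem}
\begin{proof}
  Every nonempty presheaf on $\OO$ has a point, so $0$ and $1$ are the
  only subterminal objects.  The object $L0$ is subterminal.  If it
  were $1$, we would have $LX \simeq L(X \times 0) \simeq 1$ for all
  $X$.  So $L0 = 0$.  Since $X$ maps to $LX$, we have $LX = 0$ only if
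  $X = 0$.

  Suppose that $L$ inverts a monomorphism $P \to X$.  Then $L(\neg P)
  \simeq L(P \cap \neg P) = 0$, so $P$ is dense.  Now suppose that $L$
  inverts a morphism $f$, and let $m$ be the inclusion of its image.
  Then $Lm$ is a monomorphism with a section, hence an equivalence.
  So $m$ is dense, and $\real f$ is surjective on components.  The
  same applies to all iterated diagonals of $f$, because $L$ is left
  exact.  Hence $\real f$ is an equivalence of spaces.  It follows
  that every $\nabla Y$ is $L$-local.

  For the second claim let $P \subseteq X$ be dense, and let $C$ be
  the complement of $LP$ in $LX$.  The pullback $C'$ of $C$ to $X$ is
  disjoint from $P$, so $C' = 0$.  Then $C \simeq LC' = 0$, and $LP =
  LX$.  So $L$ inverts the dense monomorphisms, and its local objects
  are sheaves by Lemma~\ref{lem:sheaf}.
\end{proof}

\section{Logical principles}
\label{sec:logic}

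We return to the whole model.  Several principles can be read off from
Theorem~\ref{thm:presheaf}, because they can be checked one object of
$\OO$ at a time.

\begin{corollary}
  \label{cor:principles}
  The model validates propositional resizing, countable choice for
  families of arbitrary types, and Whitehead's principle: a map is an
  equivalence if it and all its iterated diagonals are surjective.
\end{corollary}
\begin{proof}
  Monomorphisms are small for every universe.  By
  Theorem~\ref{thm:universe}, the type of propositions of each
  universe is the subobject classifier, which gives resizing.  We can
  therefore define $\lVert A \rVert$ as $\Pi(P : \hProp)\,((A \to P)
  \to P)$, and this type presents the image of the projection of $A$.

  Limits and images in $\Psh(\OO)$ are computed objectwise.  The type
  $\N$ is the coproduct of countably many points.  So a family over
  $\Gamma.\N$ is a sequence of objects over $\Gamma$, and its
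  dependent product is their product over $\Gamma$.  Countable choice
  now follows because a product of nonempty spaces is nonempty.  In
  the same way, Whitehead's principle follows from Whitehead's theorem
  for spaces.
\end{proof}

Next we determine how much of classical logic holds.  A propositional
formula is \emph{valid} if it has a section whenever its variables are
replaced by propositions in some context.  Disjunction is read as the
truncation of the sum.  Equivalently, the formula holds in the Heyting
algebra of subobjects of each $X \in \BB$.

Let $\mathsf{KC}$ be intuitionistic propositional logic with the
scheme $\neg p \lor \neg\neg p$ of weak excluded middle.  It is
complete for finite Kripke frames with a least and a greatest
element~\cite{CZ97}.  That cubical models can refute excluded middle
even in a classical metatheory is, to our knowledge, an observation of
Cavallo and Sattler~\cite{CS24}.  The next theorem gives the exact
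extent of the failure.

\begin{theorem}
  \label{thm:kc}
  A propositional formula is valid in the model if and only if it is
  provable in $\mathsf{KC}$.
\end{theorem}
\begin{proof}
  Weak excluded middle is valid by Lemma~\ref{lem:neg}.  For the
  converse, let $F$ be a finite poset with least element $\bot$ and
  greatest element $\top$.  It suffices to embed the Heyting algebra
  of upward closed subsets of $F$ into that of the subobjects of some
  $Z \in \BB$.

  Choose disjoint two-element sets of names $T_k$ for $k \in F$.  Let
  $T$ be their union and $K$ the group generated by their
  transpositions.  Put $Z = Q(T,K) \in \OO$.  Forgetting the other
  names gives maps $p_k \co Z \to Q(T_k,C_2)$.  Let $W$ be the set of
  homotopy classes of morphisms $x \co Q \to Z$ with $Q \in \OO$,
  preordered by $x \le xg$.  The subobjects of $Z$ are the upward
  closed subsets of $W$.  Define
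  \[
    c(x) = \set{k \in F \mid p_k x \text{ is constant}}.
  \]
  Clearly $c(x) \subseteq c(xg)$.

  We claim that every $B$ with $c(x) \subseteq B \subseteq F$ is of
  the form $c(xg)$.  Write $Q = Q(S,H)$.  As noted after
  Lemma~\ref{lem:map}, $x$ is represented by a map of cubical sets,
  and so by a morphism $f \co S \to T$ whose class modulo $K$ is
  $H$-invariant.  The sets $S_k = f(T_k) \cap S$ are $H$-invariant,
  because $K$ preserves each $T_k$.  They are pairwise disjoint,
  because $f$ takes each name at most once.  By
  Lemma~\ref{lem:constant}(c), $k \in c(x)$ if and only if $S_k$ is
  empty.  The endomorphism of $S$ which sets the names in $\bigcup_{k
  \in B} S_k$ to $0$ and fixes the others commutes with $H$.  It
  induces $g \co Q \to Q$ with $c(xg) = B$, proving the claim.  The
  same description shows that $c(\mathrm{id}_Z) = \emptyset$.

  For $B \subseteq F$ let $d(B)$ be the greatest element of $B \cup
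  \set\bot$ if $B$ is a chain, and let $d(B) = \top$ otherwise.  The
  map $d$ is monotone and $d(\emptyset) = \bot$.  Moreover, if $k \ge
  d(B)$ then $d(B \cup \set k) = k$.  Hence $dc \co W \to F$ is
  monotone, takes the value $\bot$, and maps the elements above any
  $x$ onto the elements above $dc(x)$.  Inverse image along such a map
  is an embedding of Heyting algebras.
\end{proof}

\begin{remark}
  Two limits of these results should be noted.  The proofs use
  classical logic, starting with Lemma~\ref{lem:cells}, and we make no
  claim about the model in a constructive metatheory.  Also,
  Theorem~\ref{thm:negneg} compares $\infty$-categories together with
  their type formers and universes.  We have not constructed a strict
  morphism between the two categories with families.
\end{remark}

Taken together, our results give the following description.

\begin{theorem}
  The cubical set model of~\cite{BCH14,Huber15,BCH19} presents the
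  presheaf $\infty$-topos $\Psh(\OO)$, and its universes are the
  classifiers of small morphisms.  It validates propositional
  resizing, countable choice, and Whitehead's principle, and its
  propositional logic is $\mathsf{KC}$.  Its double negation sheaves,
  with the universes $\U^{\neg\neg}$, are equivalent to the spaces
  with Voevodsky's universes.  They form its least nondegenerate
  subtopos, and the only nondegenerate one satisfying excluded middle.
\end{theorem}

\end{document}
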